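\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bid}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\bvarphi}{\bm{\varphi}}
\newcommand{\btheta}{\bm{\theta}}
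\newcommand{\tr}[1]{{}^{\mathrm t}#1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\vol}{vol}

\title{Gaussian elimination and theta lifts of Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Z.~Liu's theorems on $\bU_p$-equivariant Schwartz functions and on theta lifts of Hida families. The equivariance is read off from one matrix factorization. The family is then an inverse limit of classical theta lifts with coefficients in group rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hida family assembles ordinary automorphic forms of varying weight and level into one object over a finite extension of an Iwasawa algebra \cite{Hid86}. Arithmetic applications call for families whose specializations are known exactly, and the theta correspondence is one source of them. Stevens interpolated the Shintani lift \cite{Ste94}, and Lee interpolated the lift from $\mathrm U(1)$ to a definite $\mathrm U(2)$ \cite{Lee24}. In arbitrary rank, Z.~Liu \cite{Liu25} lifted Hida families from definite orthogonal and unitary groups. The key to that construction is a local identity, according to which the $\bU_p$-operators of the two members of the dual pair agree on certain Schwartz functions. The aim of this paper is to simplify both the proof of the identity and the construction of the family.

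We begin with the local result. Let $p$ be an odd prime and $F_\fp$ a finite extension of $\bQ_p$. Let $K_\fp$ be $F_\fp$ or a quadratic \'etale $F_\fp$-algebra, with maximal order $\cO_\fp$. For $n\geq m\geq 1$, the dual pair $(G_\fp,H_\fp)$ is accordingly $(\mathrm{Sp}_{2n},\mathrm O_{m,m})$ or $(\mathrm U_{n,n},\mathrm U_{m,m})$. It acts on the Schwartz functions on $M_{2m,n}(K_\fp)$. Write $D_j(X)$ for the $j$-th leading principal minor of $X$. To finite-order characters $\uchi_\fp=(\chi_{\fp,1},\dots,\chi_{\fp,m})$ of $\cO_\fp^\times$, Liu attaches the function
\begin{equation}\label{eq:phichi}
\phi_{\uchi_\fp}(X)=
\begin{cases}
\prod_{j=1}^m\chi_{\fp,j}(D_j(X)),& X\in M_{2m,n}(\cO_\fp)\text{ and }D_1(X),\dots,D_m(X)\in\cO_\fp^\times,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
For a dominant diagonal element $t$ of either group, $U_t$ denotes the action of $t$ followed by averaging over the integral unipotent subgroup (see \S\S\ref{sec:notation},~\ref{sec:Up}). Let $U_n\subset\GL_n$ be the upper unitriangular group.

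\begin{thm}[{cf.\ \cite[Theorem 1.0.1]{Liu25}}]\label{thm:A}
Let $a\in\GL_m(K_\fp)$ be diagonal and put $A=\diag(a,\bid_{n-m})$. If $t=\diag(a,\bar a^{-1})\in H_\fp$ and $\breve t=\diag(A,\bar A^{-1})\in G_\fp$ are dominant, then
\[
\big(U_H(\cO_\fp):tU_H(\cO_\fp)t^{-1}\big)\,U^H_t\phi_{\uchi_\fp}
=|\det A|_\fp^{-m}\,\big(U_n(\cO_\fp):AU_n(\cO_\fp)A^{-1}\big)\,U^G_{\breve t}\phi_{\uchi_\fp}.
\]
\end{thm}

We prove this as Theorem~\ref{thm:local} in the generality of \cite[Theorem 2.5.1]{Liu25}, which includes odd degree, the metaplectic group and more general $\breve t$. The statements printed in \cite{Liu25} need two corrections, and we have made both. The scalar coming from the Weil representation must be inverted. Also, when $K_\fp/F_\fp$ is ramified and $n\geq2$, the integral unipotent subgroup of $G_\fp$ must take the different into account. Remark~\ref{rmk:corrections} gives counterexamples to the uncorrected statements.

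For the global result, let $F$ be totally real, and assume that $p$ is unramified in $K$, where
\begin{enumerate}
\item $K=F=\bQ$ and $n\geq m$, or
\item $K/F$ is a CM extension, split at all places above $p$, and $n=m$.
\end{enumerate}
Let $W$ be a totally positive definite symmetric, resp.\ Hermitian, space of dimension $2m$ over $K$, split at $p$, and let $H$ be its isometry group. Let $G$ be $\mathrm{Sp}_{2n}$, resp.\ $\mathrm U_{n,n}$, and let $G'$ be the group of similitudes with rational multiplier. All three are regarded as groups over $\bQ$. Fix tame levels $K^p_H$ and $K^p_{G'}\subset G'(\widehat\bZ^p)$, and put $K^p_G=K^p_{G'}\cap G(\bA^p_f)$. The coefficient field $L$ is a sufficiently large finite extension of $\bQ_p$. Denote by $\cM^{G'}$ the $\Lambda_P$-module of $P$-ordinary families on $G'$ vanishing along the boundary strata of rank $>n-m$ (see \S\ref{sec:HidaG}).

\begin{thm}[{cf.\ \cite[Theorem 1.0.2]{Liu25}}]\label{thm:B}
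Let $\phi^p$ be an $\cO_L$-valued Schwartz function on $W^n\otimes\bA_f^p$ fixed by $K^p_G\times K^p_H$, and let $\phi_\infty$ be the Gaussian. For every $\bI$-adic Hida family $\bvarphi$ on $H$ of tame level $K^p_H$, there is a family $\btheta(\bvarphi)\in\cM^{G'}\otimes_{\Lambda_P}\bI$ such that
\[
\lambda(\btheta(\bvarphi))=\vol(K^p_H)^{-1}\cdot\imath_{G,G'}\Big(\theta^\dagger\big(\phi^p\otimes\textstyle\bigotimes_{\fp\mid p}\phi_{\uchi_\fp}\otimes\phi_\infty,\ \lambda(\bvarphi)\big)\Big)
\]
at every point $\lambda:\bI\to\overline\bQ_p$ of finite-order weight $(\uchi_\fp)_{\fp\mid p}$. Here $\theta^\dagger$ is the modified theta lift \eqref{eq:dagger}, weights are labelled as in \eqref{eq:weight}, and $\imath_{G,G'}$ is extension by zero.
\end{thm}

The proof of the local identity in \cite{Liu25} reduces each side to a characteristic function by a volume computation, and then establishes two inclusions between the supports, with separate calculations in even and odd degree. We instead factor $X$ uniquely as $uYv$ by Gaussian elimination. In these coordinates $\phi_{\uchi_\fp}$ is a product, and each $\bU_p$-operator is evaluated by one substitution. All cases are treated together, and we get a closed formula for the common value. The factorization uses the splitting of a matrix into Hermitian and skew-Hermitian parts, which also occurs at the end of Liu's proof.

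The global argument in \cite{Liu25} builds $p$-adic measures of Fourier coefficients and a $\Lambda$-adic Petersson product. It arrives at a formal $q$-expansion, which is shown to be a Hida family by a density argument and Nakayama's lemma. We give the Schwartz function values in a finite group ring. Its theta lift is then a classical ordinary form, hence already a functional on the module dual to $\cM^{G'}$, and we pass to the limit. Measures and the comparison with formal $q$-expansions are not needed. The pairing we use is the finite-level form of the one in \cite[\S3.2.2]{Liu25}. Such twisted pairings, and the view of $\Lambda$-adic forms as inverse limits over the level, are familiar from the work of Hida and Ohta \cite{Oht95}; see also \cite[\S4]{Hsi21}. No result of \cite{Liu25} is used. Like that paper, we quote Hida theory for $G'$ from the literature.

\section{$\bU_p$-equivariance via Gaussian elimination}

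\subsection{Notation}\label{sec:notation}
This section is local, and we omit the subscript $\fp$. Thus $K$ is $F$, $F\oplus F$ or a quadratic field extension of $F$, with involution $x\mapsto\bar x$ and maximal order $\cO$. Note that $2\in\cO^\times$. For a matrix $Z$ over $K$, put $Z^*=\tr{\bar Z}$ and
\[
[Z]=\begin{cases}1,&\text{all entries of $Z$ lie in $\cO$},\\0,&\text{otherwise.}\end{cases}
\]
``Hermitian'' means symmetric when $K=F$.

Fix $n\geq m\geq1$ and $\epsilon\in\{0,1\}$. Blocks of size $0$ are to be omitted. Put
\[
J=\begin{bmatrix}0&\bid_m&0\\ \bid_m&0&0\\0&0&\bid_\epsilon\end{bmatrix},\qquad
Q(X)=X^*JX,\qquad
H=\{h\in\GL_{2m+\epsilon}(K):h^*Jh=J\}.
\]
Let $G$ be the isometry group of $\left[\begin{smallmatrix}0&\bid_n\\-\bid_n&0\end{smallmatrix}\right]$, replaced by its metaplectic cover if $K=F$ and $\epsilon=1$. For $A\in\GL_n(K)$ and $\sigma\in\Her_n(K)$ it contains
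\[
\mm(A)=\begin{bmatrix}A&0\\0&A^{*-1}\end{bmatrix},\qquad \nn(\sigma)=\begin{bmatrix}\bid_n&\sigma\\0&\bid_n\end{bmatrix},
\]
where in the metaplectic case $g$ stands for $(g,1)$.

Let $R$ be $\cO$ or $K$. Denote by $N(R)\subset U_n(R)$ the subgroup of matrices with lower right block $\bid_{n-m}$. The lower maximal unipotent subgroup $U_H^-(R)$ of $H$ consists of the matrices
\begin{equation}\label{eq:u}
u=\begin{bmatrix}\ell&0&0\\0&\ell^{*-1}&0\\0&0&\bid_\epsilon\end{bmatrix}
\begin{bmatrix}\bid_m&0&0\\ S-\frac12y^*y&\bid_m&-y^*\\ y&0&\bid_\epsilon\end{bmatrix},
\end{equation}
where $\ell$ is lower unitriangular, $S^*=-S$, and $\ell,S,y$ have entries in $R$. Their transposes form $U_H(R)$. For $G$ we put
\[
U_G(\cO)=\{\nn(\sigma)\mm(\gamma):\sigma\in\cL,\ \gamma\in U_n(\cO)\},
\]
where $\cL$ is the lattice dual to $\Her_n(\cO)$ under $(\sigma,\beta)\mapsto\Tr\sigma\beta$. A Hermitian matrix is in $\cL$ when its diagonal entries are integral and its other entries lie in the inverse different of $K/F$. So $U_G(\cO)$ is the usual group of integral points, unless $K/F$ is ramified and $n\geq2$.

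\subsection{The Weil representation}
Fix an additive character $\psi$ of $F$ with conductor $\cO_F$. The Schr\"odinger model on $M_{2m+\epsilon,n}(K)$ satisfies \cite{Rao93,Kud94}
\begin{equation}\label{eq:Weil}
\begin{gathered}
\omega(h)\phi(X)=\phi(\tr hX),\qquad \omega(\nn(\sigma))\phi(X)=\psi\big(\tfrac12\Tr\sigma Q(X)\big)\phi(X),\\
\omega(\mm(A))\phi(X)=\eta(A)\,\phi(XA).
\end{gathered}
\end{equation}
Here $\eta(A)=|\det A|^m$ if $\epsilon=0$. If $\epsilon=1$, then $\eta(A)$ is $|\det A|^{m+1/2}$ multiplied by the inverse Weil index $\gamma(\det A,\frac12\psi)^{-1}$ for $K=F$, and by the value $\tilde\chi(\det A)$ of the splitting character for $K\neq F$.

\subsection{The two $\bU_p$-operators}\label{sec:Up}
A diagonal element $t\in H$ is \emph{dominant} if $tU_H(\cO)t^{-1}\subset U_H(\cO)$. We then put $U^H_t=\int_{U_H(\cO)}\omega(ut)\,du$, with total volume $1$. The same definitions apply to $G$. We consider dominant elements
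\begin{equation}\label{eq:t}
t=\diag(a,\bar a^{-1},c\bid_\epsilon)\in H,\qquad \breve t=\mm(A)\in G,\qquad A=\diag(a,d\bid_{n-m}),
\end{equation}
with $a\in\GL_m(K)$ diagonal, $c\bar c=1$ and $d\in K^\times$, and the normalized operators
\[
\tU^H_t=\big(U_H(\cO):tU_H(\cO)t^{-1}\big)\,U^H_t,\qquad
\tU^G_{\breve t}=\eta(A)^{-1}\big(U_n(\cO):AU_n(\cO)A^{-1}\big)\,U^G_{\breve t}.
\]
If $\phi$ is invariant under $U_H^-(\cO)$ on the left and $U_n(\cO)$ on the right, then \eqref{eq:Weil} gives
\begin{equation}\label{eq:sums}
\begin{aligned}
\tU^H_t\phi(X)&=\sum_{\gamma\in t^{-1}U^-_H(\cO)t\backslash U^-_H(\cO)}\phi(t\gamma X),\\
\tU^G_{\breve t}\phi(X)&=[Q(X)]\sum_{\gamma\in N(\cO)/AN(\cO)A^{-1}}\phi(X\gamma A).
\end{aligned}
\end{equation}
In the second line, $[Q(X)]$ is the integral over $\sigma\in\cL$. The sum may be taken over $N$ because $U_n=N\rtimes U_{n-m}$ and $A$ centralizes $U_{n-m}$.

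\subsection{A product formula for the test functions}
Let $\Omega(R)$ be the set of $X\in M_{2m+\epsilon,n}(R)$ with $D_1(X),\dots,D_m(X)\in R^\times$. Let $\Sigma(R)\subset\Omega(R)$ consist of the matrices
\[
Y=\begin{bmatrix}\delta&0\\E\delta&C\\0&z\end{bmatrix},\qquad \delta\in\GL_m(R)\text{ diagonal},\quad E\in\Her_m(R),
\]
where the rows are grouped as $m,m,\epsilon$ and the columns as $m,n-m$.

\begin{lem}\label{lem:Gauss}
For $R=\cO$ and for $R=K$, every $X\in\Omega(R)$ is uniquely a product
\[
X=uYv,\qquad u\in U^-_H(R),\quad Y\in\Sigma(R),\quad v\in N(R).
\]
\end{lem}

\begin{proof}
With $u$ as in \eqref{eq:u}, the equation to be solved is
\[
X=\begin{bmatrix}\ell&0&0\\0&\ell^{*-1}&0\\0&0&\bid_\epsilon\end{bmatrix}
\begin{bmatrix}\delta&0\\(E+S-\frac12y^*y)\delta&C-y^*z\\y\delta&z\end{bmatrix}v.
\]
On the top $m$ rows this is the ordinary LDU factorization, which determines $\ell,\delta,v$. The bottom $\epsilon$ rows then determine $y$ and $z$, and the middle rows determine $C$ and $E+S$. Finally, a square matrix over $R$ is uniquely the sum of a Hermitian $E$ and a skew-Hermitian $S$.
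\end{proof}

The entries of $\delta=\delta(X)$ are the pivots $D_j(X)/D_{j-1}(X)$, with $D_0=1$. Let $\alpha$ be any locally constant function on $(\cO^\times)^m$, extended by zero to $(K^\times)^m$. Define $\phi_\alpha(X)=\alpha(\delta(X))$ for $X\in\Omega(\cO)$, and $\phi_\alpha=0$ elsewhere. This function has the invariance required in \eqref{eq:sums}. Liu's function is the case $\alpha(\delta)=\prod_j\chi_j(\delta_1\cdots\delta_j)$. We claim that, for $X=uYv\in\Omega(K)$,
\begin{equation}\label{eq:product}
\phi_\alpha(X)=\alpha(\delta)\,[u]\,[v]\,[z]\,[Q(X)].
\end{equation}
We may assume $\delta\in\GL_m(\cO)$, since otherwise both sides vanish. Existence over $\cO$ and uniqueness over $K$ in Lemma~\ref{lem:Gauss} give $[X]=[u][Y][v]$. Moreover,
\begin{equation}\label{eq:Gram}
Q(X)=v^*Q(Y)v,\qquad Q(Y)=\begin{bmatrix}2\delta^*E\delta&\delta^*C\\C^*\delta&z^*z\end{bmatrix}.
\end{equation}
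Hence $[Y]=[z][Q(Y)]$ and $[v][Q(Y)]=[v][Q(X)]$, which proves \eqref{eq:product}.

\subsection{Proof of the equivariance}

\begin{thm}\label{thm:local}
Let $t,\breve t$ be dominant elements as in \eqref{eq:t}. If $\epsilon=1$, $n>m$ and $K=F\oplus F$, assume that $dc^{-1}\in\cO^\times$. Then
\[
\tU^H_t\phi_\alpha=\tU^G_{\breve t}\phi_\alpha .
\]
Both sides vanish outside $\Omega(K)$, and their value at $X=uYv$ is $\alpha(a\delta)[u][v][cz][Q(X)]$.
\end{thm}

\begin{proof}
The substitutions in \eqref{eq:sums} multiply $D_1,\dots,D_m$ by elements of $K^\times$, so both sides vanish outside $\Omega(K)$. Let $X=uYv\in\Omega(K)$. The matrices $tY$ and $YA$ lie in $\Sigma(K)$, with $(\delta,E,z)$ replaced by $(a\delta,\bar a^{-1}Ea^{-1},cz)$ and $(a\delta,E,dz)$ respectively. So the factorizations of the arguments in \eqref{eq:sums} are
\[
t\gamma X=(t\gamma ut^{-1})\,(tY)\,v,\qquad X\gamma A=u\,(YA)\,(A^{-1}v\gamma A).
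\]
The matrix $t\gamma ut^{-1}$ is integral exactly when $\gamma\in t^{-1}U_H^-(\cO)t\cdot u^{-1}$. This happens for one term of the sum if $u$ is integral, and for none otherwise. Thus $\sum_\gamma[t\gamma ut^{-1}]=[u]$, and in the same way $\sum_\gamma[A^{-1}v\gamma A]=[v]$. Next, $Q(t\gamma X)=Q(X)$. Also $Q(X\gamma A)=A^*\gamma^*Q(X)\gamma A$ is integral whenever $Q(X)$ is, because dominance of $\breve t$ gives $\bar A_{ii}A_{jj}\in\cO$ for all $i,j$. Substituting \eqref{eq:product} in \eqref{eq:sums}, we obtain
\begin{align*}
\tU^H_t\phi_\alpha(X)&=\alpha(a\delta)\,[u]\,[v]\,[cz]\,[Q(X)],\\
\tU^G_{\breve t}\phi_\alpha(X)&=\alpha(a\delta)\,[u]\,[v]\,[dz]\,[Q(X)].
\end{align*}
These agree if $z$ is empty or $dc^{-1}\in\cO^\times$. In the remaining case $K$ is a field, $c\in\cO^\times$ and $d\in\cO$. If $[v][Q(X)]=1$, then $z^*z$ is integral by \eqref{eq:Gram}, so $z$ is integral and $[cz]=[dz]=1$.
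\end{proof}

Theorem~\ref{thm:A} is the case $\epsilon=0$, $d=1$.

\begin{rmk}\label{rmk:corrections}
The two corrections mentioned in the introduction are necessary. Take $\epsilon=0$, $m=1$ and $\chi_1=1$, and write $\phi$ for the function \eqref{eq:phichi}.

(1) Let $K=F=\bQ_p$, $n=1$, $a=p$ and $X=\tr(p^{-1},0)$. Both indices in Theorem~\ref{thm:A} are $1$, while $U^H_t\phi(X)=1$ and $U^G_{\breve t}\phi(X)=|p|$. So the exponent of $|\det A|$ is $-m$, and not $m$ as printed in \cite{Liu25}. In general the scalar is $\eta(A)^{-1}$, and this is also what the proof given there produces.

(2) Let $K/F$ be ramified, let $\varpi$ be a uniformizer of $K$, and take $n=2$, $a=\varpi$, $d=1$ and $X=\diag(\varpi^{-1},1)$. Then $Q(X)$ belongs to $\cL$ but is not integral, so $U_t^H\phi(X)=0$. If $U_G(\cO)$ were defined with $\Her_2(\cO)$ in place of $\cL$, the integral over $\sigma$ would be $1$ at $X$. As $\phi\geq0$ and $\phi(XA)=1$, we would get $U^G_{\breve t}\phi(X)>0$. With that smaller group, Theorem~\ref{thm:local} holds after its right side is multiplied by $[Q(X)]$.
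\end{rmk}

\section{Theta lifts of Hida families as inverse limits}

\subsection{The global setting}
We return to the notation of Theorem~\ref{thm:B}. Fix $\overline\bQ_p\cong\bC$, and put $\cO_p=\cO_K\otimes\bZ_p$ and $[H]=H(\bQ)\backslash H(\bA_f)$. The Weil representation is formed with the standard additive character and, in the unitary case, trivial splitting characters. The theta kernel is
\[
\theta(\phi)(g,h)=\sum_{X\in W^n}\big(\omega(g)\phi\big)(h^{-1}X).
\]
Write $Q(X)$ for the Gram matrix of $X\in W^n$. Choose a basis of $W\otimes\bQ_p$ with Gram matrix $J$. We identify $H(\bQ_p)$ with $\prod_{\fp\mid p}H_\fp$ by sending an isometry to the inverse transpose of its matrix, so that the action at $p$ is \eqref{eq:Weil}.

Let $U$, $U^-$ and $T$ be the products over $\fp\mid p$ of $U_H(\cO_\fp)$, of $U_H^-(\cO_\fp)$ and of the integral diagonal tori. The first $m$ entries identify $T$ with $(\cO_p^\times)^m$. Let $T_r\subset T$ be the kernel of reduction modulo $p^r$, and put
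\[
\Lambda_r=\cO_L[T_1/T_r],\qquad \Lambda=\varprojlim\Lambda_r .
\]
The ring $\bI$ is a domain, finite over one component of $\cO_L[[T]]$. As $L$ is large, this component is a copy of $\Lambda$. Let $\kappa:T\to\Lambda^\times$ be its tautological character and $\kappa_r$ the image of $\kappa$ in $\Lambda_r$. A point $\lambda$ of $\bI$ has \emph{weight} $(\uchi_\fp)_{\fp\mid p}$ if
\begin{equation}\label{eq:weight}
\lambda(\kappa(\bar x))=\prod_{\fp\mid p}\prod_{j=1}^m\chi_{\fp,j}(x_{\fp,1}\cdots x_{\fp,j}),\qquad x\in T.
\end{equation}
This labelling is left implicit in \cite{Liu25}. It is forced: if \eqref{eq:weight} fails, translation by $T$ shows that the lift in Theorem~\ref{thm:B} is zero.

\subsection{Hida families on $H$ and a pairing at finite level}\label{sec:H}
From now on
\[
t=\diag(p^m,\dots,p,p^{-m},\dots,p^{-1}),\qquad w_s=Jt^s,\qquad \Delta=(U:tUt^{-1}),\qquad \tU=\tU^H_t=\Delta\, U^H_t.
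\]
On automorphic forms the $\bU_p$-operators act by right translation. We have $w_s^2=1$ because $JtJ=t^{-1}$. So for $s\geq 1$, $w_s$ normalizes
\[
I_s=H(\bZ_p)\cap w_sH(\bZ_p)w_s=U\,T\,U_s^-,\qquad\text{where } U_s^-=t^{-s}U^-t^s=w_sUw_s .
\]
The second expression for $I_s$ is its Iwahori factorization. Modulo $p^s$, the group $I_s$ lies in the Borel subgroup. Hence for $s\geq r$, evaluating $\kappa_r$ on the first $m$ diagonal entries defines a character of $I_s$, and
\begin{equation}\label{eq:flip}
\kappa_r(w_skw_s)=\kappa_r(\bar k)^{-1},\qquad k\in I_s .
\end{equation}
We normalize the Haar measure at $p$ by $\vol(UTU^-)=1$, so that $\vol(I_s)=\Delta^{-s}$.

\subsubsection{Hida families}
Let $\cM^H$ be the $\Lambda$-module of continuous functions $\bvarphi:[H]/K^p_HU\to\Lambda$ such that $\bvarphi(hx)=\kappa(x)\bvarphi(h)$ for $x\in T$ and $\tU^{j!}\bvarphi\to\bvarphi$ as $j\to\infty$. An $\bI$-adic Hida family is an element of $\cM^H\otimes_\Lambda\bI$.

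Fix $r$. For $s\geq r$, say that a function $\varphi$ from $[H]/K_H^p$ to a $\Lambda_r$-module has \emph{level $s$} if $\varphi(hk)=\kappa_r(k)\varphi(h)$ for $k\in I_s$. We recall Hida's argument for lowering the level (cf.\ \cite[\S2]{Ger19}). The Iwahori factorization gives $I_s/tI_{s+1}t^{-1}=U/tUt^{-1}$. So if $\varphi$ has level $s+1$, then $\tU\varphi$ is the $\kappa_r$-twisted trace of $\varphi(\,\cdot\,t)$ to $I_s$, and has level $s$. Now let $\varphi_r$ be the image of $\bvarphi\in\cM^H$ under $\Lambda\to\Lambda_r$. Modulo any $p^l$ it has some level, by continuity, and it is fixed by arbitrarily high powers of $\tU$. Thus $\varphi_r$ has level $r$.

In other words $\varphi_r\in S_r$, where $S_r$ is the ordinary part of the finite free $\cO_L$-module of $\Lambda_r$-valued functions of level $r$. On $S_r$ we have $\tU^{j!}\to1$, and $\tU$ has the inverse $\lim\tU^{j!-1}$.

\begin{rmk}
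In \cite{Liu25} a family is a $\Lambda$-linear functional $\mu$ on the Pontryagin dual of the ordinary $L/\cO_L$-valued forms. By the argument just given, only finitely many of these forms are killed by the maximal ideal of $\Lambda$. So the dual is finitely generated and $\mu$ is continuous. On the component $\kappa$, the function $h\mapsto\mu(\mathrm{ev}_h)$ is then an element of $\cM^H$ with the same specializations as $\mu$.
\end{rmk}

\subsubsection{The pairing}
For smooth functions $f,\varphi$ on $[H]/K^p_H$ with values in $\bC$ or $\Lambda_r\otimes_{\cO_L}\bC$, put
\[
\langle f,\varphi\rangle_s=\vol(K^p_HI_s)^{-1}\int_{[H]}f(h)\,\varphi(hw_s)\,dh .
\]

\begin{lem}\label{lem:pairing}
\begin{enumerate}
\item If $f$ and $\varphi$ are fixed by $U$ and $U_s^-$, then
\[
\langle f,\tU\varphi\rangle_s=\langle f,\varphi\rangle_{s+1}=\langle\tU f,\varphi\rangle_s .
\]
\item For all large $s$ there are finitely many $h_i\in H(\bA_f)$ and $c_i\in\bZ_{(p)}$ such that
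$\langle f,\varphi\rangle_s=\sum_ic_if(h_i)\varphi(h_iw_s)$ whenever the integrand is right $I_s$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $u\in U$ we have $w_sut=(w_suw_s)w_{s+1}$, and $w_suw_s\in U_s^-$ fixes $f$. So each of the $\Delta$ terms of $\langle f,\tU\varphi\rangle_s$ equals $\Delta^{-1}\langle f,\varphi\rangle_{s+1}$. The second equality follows because $w_s^2=1$ makes the pairings symmetric.

(2) Let the $h_i$ represent $[H]/K_H^pI_s$. The formula holds with $c_i^{-1}$ the order of the finite group $H(\bQ)\cap h_iK^p_HI_sh_i^{-1}$, which embeds in $I_s$. So it suffices to show that $I_s$ has no element of order $p$. Such elements form a closed subset of the compact group $I_1$, since $I_1$ has a torsion-free open subgroup. This subset misses $\bigcap_sI_s=UT$, because $U$ is torsion-free and $p$ is odd and unramified in $K$. Hence it misses $I_s$ for large $s$.
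\end{proof}

For a $U$-invariant Schwartz function $\phi$ with archimedean component $\phi_\infty$, and a classical ordinary form $\varphi$, the modified theta lift is
\begin{equation}\label{eq:dagger}
\begin{aligned}
\theta^\dagger(\phi,\varphi)(g)&=\int_{[H]}\theta(\phi)(g,h)\,\big((U_t^H)^{-s}\varphi\big)(hw_s)\,dh\\
&=\vol(K^p_H)\,\big\langle\theta(\phi)(g,\cdot),\tU^{-s}\varphi\big\rangle_s,\qquad s\gg0 .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:pairing}(1) it is independent of $s$, and
\begin{equation}\label{eq:adjoint}
\theta^\dagger(\tU\phi,\varphi)=\theta^\dagger(\phi,\tU\varphi).
\end{equation}
For an eigenform, \eqref{eq:dagger} is the lift of \cite[Proposition 3.3.2]{Liu25}. The eigenvalue in the integral displayed there must be read as that of $U^H_t$, since with that of $\tU$ the expression would depend on $s$.

\subsection{Input from Hida theory on $G'$}\label{sec:HidaG}
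Let $P\subset\GL_n$ be the standard parabolic subgroup of type $(1,\dots,1,n-m)$, and let $SP\subset P$ be the subgroup where each diagonal block has determinant $1$. Let $\Lambda_P$ be the Iwasawa algebra over $\cO_L$ of the pro-$p$ part of $P(\cO_p)/SP(\cO_p)$. Let $V_l$ be the space of $SP(\cO_p)$-invariant functions on the Igusa tower over $\cO_L/p^l$, of tame level $K^p_{G'}$, which vanish along the boundary strata of rank $>n-m$. Put $V=\varprojlim V_l$ and $\cV=\varinjlim V_l$.

The \emph{ordinary cusps} of $G$ are given by the elements of $G(\bA_f^p)\times\mm(\GL_n(\cO_p))$. By weight $m$ we mean the $m$-th power of the determinant of the Hodge bundle. Let $M$ be the $\cO_L$-module of holomorphic automorphic forms of weight $m$ on $G$ which are fixed by $K^p_G$, $\nn(\Her_n(\cO_p))$ and $\mm(SP(\cO_p))$, and whose Fourier coefficients
\begin{itemize}
\item[--] lie in $\cO_L$ at the ordinary cusps of the form $\mm(A)$, and
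\item[--] vanish at every ordinary cusp when the index has rank $<m$.
\end{itemize}
We use two known facts, on which \cite[\S3.4]{Liu25} also rests.
\begin{enumerate}
\item[(H1)] Extension by zero to $G'$, followed by restriction to the Igusa tower, embeds $M$ in $V$. On $M$, an element $b\in P(\cO_p)$ then acts as $\Nm_{K/\bQ}(\det b)^m$ times right translation by $\mm(b)$. If the diagonal entries of $A$ in \eqref{eq:t} are powers of $p$, then $\tU^G_{\breve t}$ agrees with the integrally normalized $\bU_p$-operator on $V$.
\item[(H2)] Let $A=\diag(p^{e_1},\dots,p^{e_m},p^e\bid_{n-m})$ with $e_1>\dots>e_m>e>0$. The projector $e_P=\lim_j(\tU^G_{\breve t})^{j!}$ exists on $\cV$ and $V$, and does not depend on the exponents. The module $\cD=\Hom_{\cO_L}(e_P\cV,L/\cO_L)$ is finite free over $\Lambda_P$.
\end{enumerate}
The first is the standard comparison of classical and $p$-adic forms, together with the $q$-expansion principle; see \cite[Chapter 8]{Hid04}, \cite[\S7.1.2]{Lan13} and \cite[\S1]{LR20}. The second is the control theorem of \cite{Hid02,Pil12,LR20} in case (1), and of \cite{Hid02} in case (2), where $P$ is a Borel subgroup and the forms are cuspidal. As in \cite{Liu25}, the tame level on $G'$ is understood to be one to which this theory applies.

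By definition $\cM^{G'}=\Hom_{\Lambda_P}(\cD,\Lambda_P)$. Since $\cD$ is finite free,
\begin{equation}\label{eq:Hom}
\cM^{G'}\otimes_{\Lambda_P}R=\Hom_{\Lambda_P}(\cD,R)\qquad\text{for every $\Lambda_P$-algebra $R$.}
\end{equation}
A form $f=(f_l)\in e_PV$ defines a map $L/\cO_L\to e_P\cV$ by $p^{-l}\mapsto f_l$. Its dual is a continuous functional $f^\vee:\cD\to\cO_L$. To say that a family specializes to $f$ at $\lambda$ means that its composite with $\lambda$ is $f^\vee$, after extension of scalars.

\subsection{Construction of the family}
We make $\Lambda$, and hence $\bI$, a $\Lambda_P$-algebra through the character
\[
\rho(b)=\Nm_{K/\bQ}(\det b)^m\,\kappa(\bar b_{11},\dots,\bar b_{mm}),\qquad b\in P(\cO_p).
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By $\bI$-linearity it suffices to construct a $\Lambda$-linear map $\btheta:\cM^H\to\cM^{G'}\otimes_{\Lambda_P}\Lambda$ with the stated specializations.

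Define a $\Lambda_r$-valued Schwartz function at $p$ by $\Phi_r(X)=\kappa_r\big(\overline{\delta(X)}\big)$ for $X\in\prod_{\fp\mid p}\Omega(\cO_\fp)$, and $\Phi_r=0$ elsewhere. It is a $\Lambda_r$-linear combination of products of functions $\phi_\alpha$, so Theorem~\ref{thm:local} applies to it. The pivots of $X$ modulo $p^r$ depend only on $X$ modulo $p^r$, and therefore
\begin{equation}\label{eq:Phi}
\Phi_r(\tr kXb)=\kappa_r(\bar k)\,\kappa_r(\bar b_{11},\dots,\bar b_{mm})\,\Phi_r(X),\qquad k\in I_r,\ b\in P(\cO_p).
\end{equation}
Put $\phi_r=\phi^p\otimes\Phi_r\otimes\phi_\infty$ and
\[
\Theta_r(\varphi)=\vol(K^p_H)^{-1}\,\theta^\dagger(\phi_r,\varphi),\qquad\varphi\in S_r .
\]

\medskip
\noindent\underline{$\Theta_r(\varphi)$ lies in $M\otimes_{\cO_L}\Lambda_r$.}
By \eqref{eq:flip} and \eqref{eq:Phi}, the integrand in \eqref{eq:dagger} is $I_s$-invariant. So by Lemma~\ref{lem:pairing}(2), $\Theta_r(\varphi)$ is a finite $\Lambda_r$-linear combination of theta series $\theta(\phi_r)(\cdot,h)$. Each of these is holomorphic of weight $m$, and inherits the required invariance from $\phi_r$. Its coefficient of index $\beta$ at an ordinary cusp $g$ is the finite sum
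\[
\sum_{X\in W^n,\ Q(X)=\beta}\big(\omega(g)(\phi^p\otimes\Phi_r)\big)(h^{-1}X).
\]
If $g=\mm(A)$, then $\omega(g)$ is translation by $A$ multiplied by $\pm|\det A|^m\in\bZ_{(p)}^\times$, so the sum lies in $\Lambda_r$. At any ordinary cusp, a contributing $X$ has rank at least $m$, in view of the support of $\Phi_r$. Since $W$ is definite, $\beta=Q(X)$ has the same rank as $X$.

\medskip
\noindent\underline{$\Theta_r(\varphi)$ is $P$-ordinary.}
Apply Theorem~\ref{thm:local} at each $\fp\mid p$ to $t^2$ and $\breve t=\mm(A)$, where $A=\diag(p^{2m},\dots,p^4,p^2,p\bid_{n-m})$. This gives $\tU^G_{\breve t}\phi_r=\tU^2\phi_r$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:intertwine}
\tU^G_{\breve t}\,\Theta_r(\varphi)=\Theta_r(\tU^2\varphi).
\end{equation}
By (H1) we may view $\Theta_r$ as a map $S_r\to V\otimes_{\cO_L}\Lambda_r$. It is $\cO_L$-linear, hence $p$-adically continuous. So $e_P\Theta_r(\varphi)=\lim_j\Theta_r(\tU^{2\cdot j!}\varphi)=\Theta_r(\varphi)$.

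\medskip
\noindent\underline{Passage to the limit.}
Let $\bvarphi\in\cM^H$, with images $\varphi_r\in S_r$. By \eqref{eq:Phi} and (H1), the group $P(\cO_p)$ acts on $\Theta_r(\varphi_r)\in e_PV\otimes_{\cO_L}\Lambda_r$ through $\rho$. Hence
\[
\Theta_r(\varphi_r)^\vee\in\Hom_{\Lambda_P}(\cD,\Lambda_r).
\]
The projection $\Lambda_{r+1}\to\Lambda_r$ takes $\Phi_{r+1}$ to $\Phi_r$ and $\tU^{-s}\varphi_{r+1}$ to $\tU^{-s}\varphi_r$. Using the same large $s$ in \eqref{eq:dagger} for $r$ and $r+1$, we see that these functionals are compatible. By \eqref{eq:Hom} they define
\[
\btheta(\bvarphi)=\varprojlim_r\Theta_r(\varphi_r)^\vee\ \in\ \Hom_{\Lambda_P}(\cD,\Lambda)=\cM^{G'}\otimes_{\Lambda_P}\Lambda,
\]
which is $\Lambda$-linear in $\bvarphi$.

Finally, let $\lambda$ have finite-order weight. Its restriction to $\Lambda$ factors through some $\Lambda_r$, so $\btheta(\bvarphi)$ specializes to $\imath_{G,G'}\big(\lambda(\Theta_r(\varphi_r))\big)$. We have $\lambda(\varphi_r)=\lambda(\bvarphi)$, and $\lambda(\Phi_r)=\bigotimes_{\fp\mid p}\phi_{\uchi_\fp}$ by \eqref{eq:weight}. This is the required formula.
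\end{proof}

\begin{rmk}
Identity \eqref{eq:intertwine} passes to the limit. Thus if $\tU\bvarphi=\mathbf a\,\bvarphi$ with $\mathbf a\in\bI^\times$, then $\tU^G_{\breve t}\,\btheta(\bvarphi)=\mathbf a^2\,\btheta(\bvarphi)$ for the element $\breve t$ used in the proof.
\end{rmk}

\end{document}
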